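\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\hxi}{\hat{\xi}}
\newcommand{\hatH}{\widehat{\mathcal{H}}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title[An elementary proof of the recursion for Hodge integrals]
{An elementary proof of the polynomial recursion for linear Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Mulase--Zhang recursion for linear Hodge
integrals that assumes neither the ELSV formula nor the Witten--Kontsevich
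theorem. The link with Hurwitz numbers comes from counting the zeros of one
continuous section of a vector bundle on a smooth orbifold. No virtual
classes, moduli of stable maps, or Segre classes of cones are needed.
\end{abstract}

\subjclass[2020]{14H10, 14N10; 05A15, 55N91}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}
\label{sect:intro}

Our aim is to prove the polynomial recursion of Mulase and Zhang \cite{MZ}
using only standard facts of geometry and topology. For $2g-2+\ell>0$, write
$\Mbar_{g,\ell}$ for the moduli stack of stable $\ell$-pointed curves of
genus $g$. It carries the cotangent lines $\cL_i$ at the marked points and
the Hodge bundle $\bE$. Put $\psi_i=c_1(\cL_i)$, $\lambda_j=c_j(\bE)$, and
$\Lambda_g^\vee(1)=\sum_j(-1)^j\lambda_j$. With
$$
D=t^2(t-1)\frac{d}{dt}
\qquad\text{and}\qquad
\hxi_n(t)=D^n(t-1),
$$
the \emph{linear Hodge integrals} are collected in the polynomials
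\begin{equation}
\label{eq:hatH}
\hatH_{g,\ell}(t_1,\dots,t_\ell)
=\sum_{n_1,\dots,n_\ell\ge0}
\left(\int_{\Mbar_{g,\ell}}
\psi_1^{n_1}\cdots\psi_\ell^{n_\ell}\,\Lambda_g^\vee(1)\right)
\prod_{i=1}^\ell\hxi_{n_i}(t_i).
\end{equation}
Let $L=\{1,\dots,\ell\}$ and $t_I=(t_i)_{i\in I}$, and let $D_i$ be the
operator $D$ in the variable $t_i$.

\begin{thm}[Mulase--Zhang]
\label{thm:main}
For $\ell\ge1$ and $2g-2+\ell\ge2$ we have
\begin{multline}
\label{eq:main}
\left(2g-2+\ell+\sum_{i=1}^\ell\frac{1}{t_i}D_i\right)\hatH_{g,\ell}(t_L)
\\
=\sum_{i<j}
\frac{t_i^2\hxi_0(t_j)D_i\hatH_{g,\ell-1}(t_{L\setminus\{j\}})
-t_j^2\hxi_0(t_i)D_j\hatH_{g,\ell-1}(t_{L\setminus\{i\}})}{t_i-t_j}
\\
+\frac12\sum_{i=1}^\ell
\left[D_{u_1}D_{u_2}\hatH_{g-1,\ell+1}(u_1,u_2,t_{L\setminus\{i\}})
\right]_{u_1=u_2=t_i}
\\
+\frac12\sum_{i=1}^\ell
\sum_{\substack{g_1+g_2=g\\ J\sqcup K=L\setminus\{i\}}}^{\rm stable}
D_i\hatH_{g_1,|J|+1}(t_i,t_J)\cdot D_i\hatH_{g_2,|K|+1}(t_i,t_K).
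\end{multline}
Here ``stable'' means that $2g_1-1+|J|$ and $2g_2-1+|K|$ are both positive,
and terms of negative genus are zero.
\end{thm}

This range consists of all $(g,\ell)$ for which every term is defined by
(\ref{eq:hatH}). The initial cases $(0,3)$ and $(1,1)$ are treated in
Remark~\ref{rem:initial}. The factor $\frac12$ in the genus $g-1$ term is
missing from Theorem~1.1 of the arXiv version of \cite{MZ}. That is a
misprint: the factor is present in the form proved there,
\cite[Theorem~5.1]{MZ}.

The earlier proofs that we know rest on one of two deep theorems. Mulase and
Zhang, following \cite{EMS}, transform the cut-and-join equation for Hurwitz
numbers and quote the \emph{ELSV formula}, which expresses these numbers as
Hodge integrals. On the Hurwitz side the recursion goes back to Goulden,
Jackson and Vainshtein \cite[Theorem~4.4]{GJVn}; see also \cite{DN,GJVk}.
Guo and Wang \cite{GW} start instead from the Witten--Kontsevich theorem,
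which is the top degree part of (\ref{eq:main}).

The passage between the ELSV formula and (\ref{eq:main}) is a short
calculation, so the difficulty of the theorem lies in that formula. Its
original proof \cite{ELSV} computes Segre classes of cones of principal
parts. The authors name as the main obstacle the extra components of the
locus of principal parts that come from global functions. The proof in
\cite{GV} uses virtual localization on the space of stable maps, and it too
has to isolate one component. That step disappears in
\cite[Section~7]{LLZ} and \cite{Liu}, at the price of the moduli of relative
stable maps, their virtual class, and its localization formula. The proof in
\cite{DKOSS} passes through the Witten--Kontsevich theorem and Givental's
formalism.

We replace all of this by an ordinary Euler number. Meromorphic functions
with prescribed pole orders form the zero locus $Z$ of a section $s$ of
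$\bE^\vee$ on a smooth orbifold $A$. Their branch points define a map
$b:Z\to\bC^r$. The point is that $b$ \emph{only needs to be continuous}. We
can therefore define it by an Euler characteristic and extend it to $A$ by
Tietze's theorem. Then $(s,b)$ is a section of a vector bundle on $A$ that
vanishes exactly on $\Mbar_{g,\ell}$. Its Euler number is a Hodge integral by
the Thom isomorphism, and a Hurwitz number by perturbation. The components of
$Z$, their dimensions and their multiplicities never enter.

Several ingredients are borrowed. The principal parts, their weights, the
section $s$, and the plan of computing the degree of $b$ come from
\cite{ELSV}, which is the closest earlier work. The divisor defined by $b$ is
the branch divisor of \cite{FP}, whose conservation in families is also
discussed in \cite[Section~3]{GV}. The evaluation of the Euler number is the
simplest case of the localization argument of \cite{AB}.
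Sections~\ref{sect:Hurwitz} and \ref{sect:recursion} are a condensed form of
the calculations in \cite{GJ,GJVn,MZ}. Our contribution is the topological
argument that connects them with $\Mbar_{g,\ell}$. No result of these papers
is assumed.

Section~\ref{sect:Hurwitz} defines the Hurwitz numbers and derives the
cut-and-join equation. We construct $A$ and $s$ in Section~\ref{sect:tails}
and $b$ in Section~\ref{sect:branch}. The Euler number is computed in
Section~\ref{sect:Euler}, and Section~\ref{sect:recursion} completes the
proof of Theorem~\ref{thm:main}.

\section{Hurwitz numbers and the cut-and-join equation}
\label{sect:Hurwitz}

For $g\ge0$ and a vector $\mu=(\mu_1,\dots,\mu_\ell)$ of positive integers,
put
$$
d=\mu_1+\cdots+\mu_\ell,\qquad r=2g-2+\ell+d.
$$
Let $\sigma_\mu$ be the permutation $(i,k)\mapsto(i,k+1)$ of the $d$ pairs
with $i\in L$ and $k\in\bZ/\mu_i\bZ$. Let $N_g(\mu)$ be the number of
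$r$-tuples of transpositions that have product $\sigma_\mu$ and generate a
transitive group. We normalize these \emph{Hurwitz numbers} by
$$
H_g(\mu)=\frac{N_g(\mu)}{r!\,\mu_1\cdots\mu_\ell}.
$$
By the Riemann existence theorem, every transitive factorization of
$\sigma_\mu$ into transpositions is the monodromy of a connected cover of
$\bP^1$. By the Riemann--Hurwitz formula its length is $2g-2+\ell+d$, where
$g\ge0$ is the genus of the cover.

Delete the last factor $(a\,b)$ of a factorization. There are two cases.

\begin{enumerate}
\item The letters $a$ and $b$ lie in different cycles $i<j$ of $\sigma_\mu$.
There are $\mu_i\mu_j$ such transpositions. The two cycles are merged in the
product of the remaining factors. In particular $a$ and $b$ stay in one
orbit, so these factors are still transitive.

\item Both letters lie in the $i$-th cycle. It splits into a cycle of length
$\alpha$ through $a$ and one of length $\beta$ through $b$. Each
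$(\alpha,\beta)$ with $\alpha+\beta=\mu_i$ arises from $\mu_i$ ordered pairs
$(a,b)$, and each transposition gives two ordered pairs. The remaining
factors are either transitive or have two orbits, those of $a$ and $b$. In
the latter case they form one of the $\binom{r-1}{r_1}$ shuffles of two
transitive factorizations of lengths $r_1$ and $r-1-r_1$.
\end{enumerate}

Dividing the resulting count by $(r-1)!\,\mu_1\cdots\mu_\ell$ gives the
following classical equation, which reads $0=0$ when $r=0$.

\begin{prop}[Cut-and-join equation]
For all $g\ge0$ and $\ell\ge1$,
\begin{multline}
\label{eq:caj}
rH_g(\mu)=\sum_{i<j}(\mu_i+\mu_j)H_g(\mu_i+\mu_j,\mu_{L\setminus\{i,j\}})
\\
+\frac12\sum_{i=1}^\ell\sum_{\alpha+\beta=\mu_i}\alpha\beta
\Bigg(H_{g-1}(\alpha,\beta,\mu_{L\setminus\{i\}})
+\sum_{\substack{g_1+g_2=g\\ J\sqcup K=L\setminus\{i\}}}
H_{g_1}(\alpha,\mu_J)H_{g_2}(\beta,\mu_K)\Bigg).
\end{multline}
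\end{prop}

\section{The space of Laurent tails}
\label{sect:tails}

Until the end of Section~\ref{sect:Euler} we fix $g$ and $\mu$ with
$2g-2+\ell>0$, and we regard $M=\Mbar_{g,\ell}$ as a compact complex
orbifold.

Let $B$ be the total space of $\bigoplus_i\cL_i^\vee$. A point of $B$ is a
stable curve $C$ with a tangent vector $v_i$ at each marked point $p_i$. Over
a chart of $M$, choose a fiber coordinate $z$ centered at $p_i$ and write
$v_i=\epsilon_i\,\partial/\partial z$. Pull the universal curve back to $B$,
and for each $i$ blow up the smooth locus $z=\epsilon_i=0$, which does not
depend on $z$. We obtain a family of nodal curves $C_v$ over $B$. The curve
$C_v$ is $C$ with a sphere attached at each marked point where $v_i=0$.

The function $w=z/\epsilon_i$ is a fiber coordinate along the proper
transform $w=0$ of the $i$-th section. From now on $p_i$ denotes this point
of $C_v$. If $v_i=0$, it lies on the attached sphere, whose node is
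$w=\infty$. Another choice of $z$ replaces $w$ by
\begin{equation}
\label{eq:w}
w+O(\epsilon_iw^2).
\end{equation}

Put $P=\sum_i\mu_ip_i$. The spaces
$H^0\big(C_v,\mathcal O(P)/\mathcal O(-p_1)\big)$ form a vector bundle on
$B$. An element of a fiber consists of a principal part at every $p_i$ and a
constant term at $p_1$. Let $A$ be the affine subbundle of \emph{monic
Laurent tails}
\begin{equation}
\label{eq:tail}
w^{-\mu_i}+\sum_k a_{i,k}\,w^{k-\mu_i},\qquad i\in L,
\end{equation}
where $1\le k\le\mu_i-1$ for $i\ne1$, and $1\le k\le\mu_1$ for $i=1$. By
(\ref{eq:w}), being monic does not depend on $z$. Over a chart of $M$ the
$d+1$ functions $\epsilon_i$, $a_{i,k}$ are fiber coordinates on $A$. So $A$
is a smooth orbifold, and
\begin{equation}
\label{eq:dim}
\dim A=(3g-3+\ell)+(d+1)=g+r.
\end{equation}

Since $C_v$ is connected, we have $H^0(C_v,\mathcal O(-p_1))=0$ and
$H^1(C_v,\mathcal O(-p_1))=H^1(C_v,\mathcal O)$. The attached spheres do not
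change the last space, which is thus the fiber $H^1(C,\mathcal O)$ of
$\bE^\vee$. The exact sequence
$$
0\longrightarrow H^0\big(C_v,\mathcal O(P)\big)\longrightarrow
H^0\big(C_v,\mathcal O(P)/\mathcal O(-p_1)\big)
\overset{s}{\longrightarrow}H^1(C,\mathcal O)
$$
defines a holomorphic section $s$ of $\bE^\vee$ over $A$. Its last two terms
are vector bundles compatible with base change, so the sequence is also exact
for families. Hence the analytic subspace $Z=s^{-1}(0)$ parametrizes, in
families as well as pointwise, the maps
$$
f:C_v\longrightarrow\bP^1
$$
that have the form $w^{-\mu_i}+\cdots$ at $p_i$ and have no other poles. Such
a map may be constant on some components.

Rescaling $f$ comes from an action on all of $A$. Put
$q=\mu_1\cdots\mu_\ell$. Let $\zeta\in\bC^*$ multiply $v_i$ by
$\zeta^{q/\mu_i}$. This action lifts to the blow-up. We transport the tails
by it and then multiply them by $\zeta^q$. They remain monic, and in
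coordinates the action is
\begin{equation}
\label{eq:weights}
\epsilon_i\longmapsto\zeta^{q/\mu_i}\epsilon_i,\qquad
a_{i,k}\longmapsto\zeta^{kq/\mu_i}a_{i,k}.
\end{equation}
It multiplies $s$ and $f$ by $\zeta^q$. The fixed locus $\epsilon=a=0$ is a
copy of $M$, and every point of $A$ tends to $M$ as $\zeta\to0$. By
(\ref{eq:w}), the $a_{i,k}$ are globally defined on the locus $v=0$.
Therefore the normal bundle $\nu$ of $M$ in $A$ is an extension of
$\bigoplus_i\cL_i^\vee$ by a trivial bundle, with the weights
(\ref{eq:weights}).

\section{The branch polynomial}
\label{sect:branch}

For a subset $Y\subset C_v$, let $Y^\circ$ be $Y$ with the nodes of $C_v$
removed. For $f\in Z$ and $c\in\bC$, define
$$
m(c)=d-\chi\big(f^{-1}(c)^\circ\big).
$$
The local degrees $e$ of $f$ on the nonconstant branches over $c$ add up to
$d$. Hence
\begin{equation}
\label{eq:m}
m(c)=\sum_{\substack{\text{nonconstant branches}\\ \text{at smooth points}}}(e-1)
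+\sum_{\substack{\text{nonconstant branches}\\ \text{at nodes}}}e
+\sum_{\substack{\text{components }Y\\ f(Y)=\{c\}}}\big(-\chi(Y^\circ)\big),
\end{equation}
where all branches are taken over $c$. A component $Y$ in the last sum
carries no pole. So it is a component of $C$, and all its special points are
nodes of $C_v$. Stability gives $-\chi(Y^\circ)\ge1$. Thus $m\ge0$, and $f$
is a $d$-sheeted covering of $\bC$ outside the finite set where $m>0$.
Moreover,
\begin{equation}
\label{eq:node}
m(c)\ge2\quad\text{if a node lies over }c.
\end{equation}
Indeed, if no component is contracted to $c$, both branches of the node
contribute to (\ref{eq:m}). Otherwise, by connectedness, some component
contracted to $c$ meets a nonconstant branch, and both of these contribute.

Let $\Delta$ be an open disc or all of $\bC$. Additivity of the Euler
characteristic gives
\begin{equation}
\label{eq:disc}
\sum_{c\in\Delta}m(c)=d-\chi\big(f^{-1}(\Delta)^\circ\big).
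\end{equation}
For $\Delta=\bC$ the right-hand side is $d-(2-2g-\ell)=r$. We can therefore
define the \emph{branch polynomial}
$$
\prod_{c\in\bC}(T-c)^{m(c)}=T^r+b_1T^{r-1}+\cdots+b_r
$$
and the map $b=(b_1,\dots,b_r):Z\to\bC^r$. The action of $\zeta$ multiplies
$b_k$ by $\zeta^{kq}$.

\begin{prop}
\label{prop:b}
The map $b$ is continuous, and $b^{-1}(0)=M$.
\end{prop}

\begin{proof}
Fix $f\in Z$ and a disc $\Delta$ with $m=0$ on $\partial\Delta$. Then
$f^{-1}(\partial\Delta)$ is a union of circles that avoid the nodes, and
$df\ne0$ along them. In the total space of the family, choose small
neighborhoods of the nodes whose images stay away from $\partial\Delta$. A
nearby curve meets each of them either in two discs joined at a node or in an
annulus. Outside these neighborhoods the family is differentiably trivial, by
Ehresmann's theorem. There a nearby $f'\in Z$ is $C^1$-close to $f$, so
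$f'^{-1}(\partial\Delta)$ differs from $f^{-1}(\partial\Delta)$ by a small
isotopy.

It follows that $f'^{-1}(\Delta)^\circ$ is obtained from
$f^{-1}(\Delta)^\circ$ by replacing some pairs of punctured discs with
annuli. This does not change the Euler characteristic. By (\ref{eq:disc}),
the branch polynomials of $f$ and $f'$ have equally many roots in $\Delta$.
Taking small discs around the roots for $f$ proves continuity.

Suppose $b(f)=0$. By (\ref{eq:m}), all nodes and contracted components lie
over $0$, and $f$ is unramified over $\bC^*$. The normalization of a
component on which $f$ is nonconstant is then a sphere with one zero and one
pole. It has at most two special points, so it is not a component of the
stable curve $C$. Hence $f=0$ on $C$, and every $v_i$ vanishes. On the $i$-th
sphere the only zero of $f$ is the node, so $f=w^{-\mu_i}$ there. This is a
point of $M$. Conversely, each point of $M$ is given by this function, for
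which $b=0$.
\end{proof}

\begin{prop}
\label{prop:fiber}
Let $\gamma\in\bC^r$ be the coefficient vector of a monic polynomial with
distinct roots $c_1,\dots,c_r$. Then $b^{-1}(\gamma)$ consists of $N_g(\mu)$
points, all with trivial isotropy. At each of them $ds$ is surjective and
$b:Z\to\bC^r$ is a local biholomorphism.
\end{prop}

\begin{proof}
Let $b(f)=\gamma$. By (\ref{eq:node}) the curve $C_v$ is smooth, so $C_v=C$
and all $v_i\ne0$. By (\ref{eq:m}), $f$ has one simple critical point over
each $c_k$ and no others over $\bC$. Given such a cover with poles of orders
$\mu_i$ at $p_i$, a vector $v_i$ that makes $f$ monic is the same thing as a
branch $f^{-1/\mu_i}=w+\cdots$ at $p_i$.

Fix a large real number $R$. Give the label $(i,k)$ to the point of
$f^{-1}(R)$ near $p_i$ at which $f^{1/\mu_i}$ has argument $2\pi k/\mu_i$.
The monodromy along the circle of radius $R$ is then $\sigma_\mu$.
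Conversely, a labeling of the sheets with this monodromy determines the
numbering of the poles and the branches. By the Riemann existence theorem,
the points of $b^{-1}(\gamma)$ thus correspond to the factorizations counted
by $N_g(\mu)$. An automorphism fixes the labeled sheets, so it is trivial.

Near $f$ the critical points over $\bC$ stay simple. So their critical
values, and hence $b$, are holomorphic on $Z$. A vector in $\ker ds$ killed
by $db$ is a first order deformation of $(C,p,v,f)$ that fixes every $c_k$.
Cover $C$ by the coordinates
$$
f\ \text{ at ordinary points},\qquad
\sqrt{f-c_k}\ \text{ at critical points},\qquad
f^{-1/\mu_i}\ \text{ at }p_i.
$$
They extend to coordinates on the deformation, with unchanged transition
functions. In these coordinates $f$, $p_i$ and $v_i$ are unchanged too, so
the deformation is trivial. Thus $db$ is injective on $\ker ds$. By
(\ref{eq:dim}), $\dim\ker ds\ge r$. Equality follows, so $ds$ is surjective
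and $db:\ker ds\to\bC^r$ is bijective.
\end{proof}

\section{The ELSV formula as an Euler number}
\label{sect:Euler}

By Tietze's theorem, applied to the topological space underlying $A$, each
$b_k$ extends from the closed set $Z$ to a continuous function on $A$.
Replace the extension by the average of $\zeta^{-kq}\,b_k\circ\zeta$ over the
circle $|\zeta|=1$. This does not change it on $Z$. We obtain a continuous
$S^1$-equivariant section
$$
S=(s,b_1,\dots,b_r)\qquad\text{of}\qquad V=\bE^\vee\oplus\bC^r
$$
over $A$, where $S^1$ acts with weight $q$ on $\bE^\vee$ and with weights
$q,2q,\dots,rq$ on $\bC^r$. The rank of $V$ equals $\dim A$. By
Proposition~\ref{prop:b}, the zero set of $S$ is the compact set $M$.

We use cohomology with rational coefficients and write $\Th$ for the Thom
class. The \emph{Euler number} of $S$ is $\int_AS^*\Th(V)$. Let $U$ be a
relatively compact open neighborhood of $M$. Recall that the Euler number can
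be computed from any section that is homotopic to $S$ through sections
without zeros on $\partial U$ and has finitely many zeros in $U$. It is the
sum of the local degrees at these zeros, each divided by the order of the
isotropy group. We compute it in two ways.

First, take $\gamma$ as in Proposition~\ref{prop:fiber}. Acting by a small
$\zeta\in\bC^*$ makes $\gamma$ as small as we wish and moves the finite set
$Z\cap b^{-1}(\gamma)$ into $U$. The sections $(s,b-\theta\gamma)$,
$0\le\theta\le1$, then have no zeros on the compact set $\partial U$, and
$(s,b-\gamma)$ has $N_g(\mu)$ zeros in $U$.

Near each of these zeros, extend $b|_Z$ to a holomorphic map $b'$ on $A$. By
Proposition~\ref{prop:fiber}, $(s,b'-\gamma)$ is a holomorphic coordinate
system, so it has local degree $1$. The linear homotopy from it to
$(s,b-\gamma)$ creates no zeros, because $b'=b$ wherever $s=0$. Hence every
zero counts $+1$, and
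\begin{equation}
\label{eq:count}
\int_AS^*\Th(V)=N_g(\mu).
\end{equation}

Second, regard $S^*\Th(V)$ as a class in $H^*_{S^1}(A,A\setminus M)$. By the
equivariant Thom isomorphism,
$$
S^*\Th(V)=\eta\cdot\Th(\nu)
\qquad\text{for some}\qquad
\eta\in H^*_{S^1}(M)=H^*(M)[h].
$$
Here $h$ is the first Chern class of the character $\zeta^q$. The Euler
number is the value of $\int_M\eta$ at $h=0$. But $\eta$ has degree
$2\dim_\bC M$, so $\int_M\eta$ does not depend on $h$, and we may set $h=1$.
Restriction to $M$ turns Thom classes into Euler classes, so
$e(V)=\eta\,e(\nu)$. The weights of $V$ and (\ref{eq:weights}) give
\begin{align*}
e(V)\big|_{h=1}&=r!\,\Lambda_g^\vee(1),\\
e(\nu)\big|_{h=1}
&=\prod_{i=1}^\ell\left[\Big(\frac1{\mu_i}-\psi_i\Big)
\prod_{k=1}^{\mu_i-1}\frac{k}{\mu_i}\right]
=\prod_{i=1}^\ell\frac{\mu_i!}{\mu_i^{\mu_i+1}}\,(1-\mu_i\psi_i),
\end{align*}
where the remaining coordinate $a_{1,\mu_1}$ contributes the factor $1$. The
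last class is invertible, so the Euler number is $\int_Me(V)/e(\nu)$ at
$h=1$. Comparing with (\ref{eq:count}) and dividing by
$r!\,\mu_1\cdots\mu_\ell$, we arrive at the formula of \cite{ELSV}.

\begin{thm}[ELSV formula]
\label{thm:ELSV}
For $2g-2+\ell>0$,
$$
H_g(\mu)=\prod_{i=1}^\ell\frac{\mu_i^{\mu_i}}{\mu_i!}
\int_{\Mbar_{g,\ell}}
\frac{\Lambda_g^\vee(1)}{\prod_{i=1}^\ell(1-\mu_i\psi_i)}.
$$
\end{thm}

\section{The Lambert curve and the topological recursion}
\label{sect:recursion}

For all $g\ge0$ and $\ell\ge1$, form the formal power series
$$
F_{g,\ell}(x_L)=\sum_\mu H_g(\mu)\,x_1^{\mu_1}\cdots x_\ell^{\mu_\ell}.
$$
Write $D=x\,d/dx$. We shall see that this is the operator of
Section~\ref{sect:intro}. Since
$$
\sum_{\substack{\alpha+\beta=n\\ \alpha,\beta\ge1}}x_i^\alpha x_j^\beta
=\frac{x_jx_i^n-x_ix_j^n}{x_i-x_j},
$$
equation (\ref{eq:caj}) says that
\begin{multline}
\label{eq:F}
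\Big(2g-2+\ell+\sum_iD_i\Big)F_{g,\ell}(x_L)
=\sum_{i\ne j}\frac{x_j}{x_i-x_j}\,D_iF_{g,\ell-1}(x_{L\setminus\{j\}})
\\
+\frac12\sum_i\left[D_{u_1}D_{u_2}
F_{g-1,\ell+1}(u_1,u_2,x_{L\setminus\{i\}})\right]_{u_1=u_2=x_i}
\\
+\frac12\sum_i\sum_{\substack{g_1+g_2=g\\ J\sqcup K=L\setminus\{i\}}}
D_iF_{g_1,|J|+1}(x_i,x_J)\cdot D_iF_{g_2,|K|+1}(x_i,x_K).
\end{multline}
The last sum includes the unstable series $F_{0,1}$ and $F_{0,2}$. Both can
be found from (\ref{eq:F}) itself.

Put $y=DF_{0,1}=x+\cdots$. The case $(0,1)$ of (\ref{eq:F}) is
$y-F_{0,1}=y^2/2$. Applying $D$ gives $(1-y)Dy=y$, which integrates to the
equation $x=ye^{-y}$ of the \emph{Lambert curve}. By Lagrange inversion,
$y=\sum_{k\ge1}k^{k-1}x^k/k!$. Now set $t=1/(1-y)$. Then $Dy=t-1$ and
$Dt=t^2(t-1)$. So the two meanings of $D$ agree, and
$$
\hxi_n(t)=D^{n+1}y=\sum_{k\ge1}\frac{k^{k+n}}{k!}\,x^k.
$$
Expanding the denominators in Theorem~\ref{thm:ELSV}, we find
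\begin{equation}
\label{eq:FH}
F_{g,\ell}(x_L)=\hatH_{g,\ell}(t_L)\qquad\text{for }2g-2+\ell>0.
\end{equation}

Let $E=\sum_i(1-y_i)D_i=\sum_iy_i\,\partial/\partial y_i$. The case $(0,2)$
of (\ref{eq:F}) is
$$
EF_{0,2}=\frac{x_2y_1-x_1y_2}{x_1-x_2}.
$$
On the other hand, $Ey_i=y_i$ and $Ex_i=(1-y_i)x_i$ give
$$
E\log(y_1^{-1}-y_2^{-1})=-1,\qquad
E\log(x_1^{-1}-x_2^{-1})=-1-\frac{x_2y_1-x_1y_2}{x_1-x_2}.
$$
It follows that
$$
F_{0,2}=\log\frac{y_1^{-1}-y_2^{-1}}{x_1^{-1}-x_2^{-1}},
$$
because both sides are power series without constant term, and $E$ is
injective on such series. Applying $D_1$, we get
\begin{equation}
\label{eq:kernel}
\frac{x_2}{x_1-x_2}+D_1F_{0,2}(x_1,x_2)
=\frac{t_1y_2}{y_1-y_2}
=\frac{t_1^2\,\hxi_0(t_2)}{t_1-t_2}.
\end{equation}

Now let $2g-2+\ell\ge2$. Each product in the last sum of (\ref{eq:F}) then
has at most one unstable factor. The terms containing $F_{0,1}$ add up to
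$\sum_iy_iD_iF_{g,\ell}$. Moving them to the left replaces $D_i$ there by
$(1-y_i)D_i=t_i^{-1}D_i$. The terms containing $F_{0,2}$ add up to
$$
\sum_{i\ne j}D_iF_{0,2}(x_i,x_j)\cdot D_iF_{g,\ell-1}(x_{L\setminus\{j\}}).
$$
By (\ref{eq:kernel}), they combine with the first sum on the right of
(\ref{eq:F}) to give the first sum on the right of (\ref{eq:main}). Only
stable series remain, so (\ref{eq:FH}) turns (\ref{eq:F}) into
(\ref{eq:main}). Since the $t_i-1=x_i+\cdots$ are formal coordinates, this is
an identity of polynomials in $t_L$. Theorem~\ref{thm:main} is proved. \qed

\begin{rem}
\label{rem:initial}
The recursion starts from
$$
\hatH_{0,3}=(t_1-1)(t_2-1)(t_3-1),\qquad
\hatH_{1,1}=\frac{(t_1-1)^2(t_1+1)}{24},
$$
which are read off from (\ref{eq:hatH}). If one sets $\hatH_{0,2}=F_{0,2}$,
as in \cite{MZ}, the argument above also proves (\ref{eq:main}) for
$(g,\ell)=(1,1)$. For $(0,3)$, each of the three products
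$D_iF_{0,2}(x_i,x_j)\,D_iF_{0,2}(x_i,x_k)$ with $\{i,j,k\}=\{1,2,3\}$ occurs
once in (\ref{eq:F}) but twice in the first sum of (\ref{eq:main}). In that
case (\ref{eq:main}) holds after these three products are subtracted from its
right-hand side.
\end{rem}

\begin{rem}
In \cite[Section~6]{MZ} the Witten--Kontsevich theorem and the multinomial
factor in the $\lambda_g$ formula are obtained by comparing coefficients in
(\ref{eq:main}). Neither result was used here, so both now rest on the
argument above.
\end{rem}

\end{document}
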